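\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lpn}{LPN assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\maj}{\operatorname{maj}}

\title{Average-case complexity of enumerative 3-manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite non-abelian simple group. Kuperberg and Samperton proved that
counting the $G$-quotients of a 3-manifold group is $\#\mathsf P$-complete. They
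conjectured that it is also hard on average, for the manifold given by a random word
of length $\ell$ in Johnson's generators of the genus $g$ Torelli group, when $\ell$
outgrows $g$. We prove average-case hardness for every polynomially bounded $\ell$
with $\ell/g\to\infty$, assuming that learning parity with noise is hard. The result
applies to Dunfield--Thurston random Heegaard splittings and to random mapping tori.
It applies to random homology 3-spheres, the setting of the conjecture, for a suitable
choice of the chain of curves that defines Johnson's generators. In each model we show
unconditionally that the number of quotients is asymptotically Poisson. Nevertheless,
under the assumption, no polynomial-time algorithm can certify that it is less than
$\sqrt g$ on any positive fraction of inputs. The proofs rest on a spectral gap for
Johnson's generators that is independent of the genus, and on products of involutions
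that correct errors in their own exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A hardness theorem says that some inputs are difficult, but not that we will ever meet
one. The manifolds that come out of a reduction are built to imitate a computer, and a
topologist may reasonably hope that ordinary manifolds are easier.

Consider the problem of counting covers. For a finite group $G$ and a 3-manifold $M$,
let $Q(M,G)$ be the set of normal subgroups of $\pi_1(M)$ with quotient isomorphic to
$G$. When $G$ is non-abelian and simple, Kuperberg and Samperton \cite{KS1,Sa} showed
that $\#Q(M,G)$ is $\#\mathsf P$-complete, even for homology 3-spheres. They go on to
say that they expect hardness to arise without any engineering, in the random model of
Dunfield and Thurston \cite{DT}. Specifically, reglue a genus $g$ Heegaard splitting of
$S^3$ by a random word of length $\ell$ in Johnson's generators of the Torelli group.
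They conjecture \cite[Sec.~7.1]{Sa} that $\#Q(M,G)$ is then hard on average, in the
sense of \cite[Ch.~18]{AB}, when $\ell$ grows faster than $g$. This conjecture is our
subject.

\subsection{Statement of results}\label{ss:results}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, with its standard chain of
curves $c_1,\dots,c_{2g}$. The chain determines Johnson's generating set $\cJ_g$ of the
Torelli group \cite{Jo}, which consists of bounding pair maps. It also determines a
generating set $\cD_g$ of the whole mapping class group, which consists of the Dehn
twists about the boundary curves of odd subchains. We recall both in
Section~\ref{ss:coordinates}. Let $H_I$ and $H_F$ be the handlebodies in which the
$c_i$ with $i$ odd, respectively even, bound disks. Their union is $S^3$.

Let $\phi$ be a uniformly random word of length $\ell=\ell(g)$. We consider three kinds
of random closed 3-manifold $M$.
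\begin{itemize}
\item[(H)] \emph{Heegaard splittings.} The word is in $\cJ_g$ or in $\cD_g$, and
$M=H_I\cup_\phi H_I$. With $\cD_g$, this is the original model of \cite{DT} for that
generating set.
\item[(T)] \emph{Mapping tori.} The word is in $\cJ_g$ or in $\cD_g$, and $M$ is the
mapping torus of $\phi$.
\item[(S)] \emph{Homology spheres.} The word is in $\cJ_g$, and
$M=H_I\cup_{\psi\phi\psi^{-1}}H_F$.
\end{itemize}
Model (S) reglues $S^3$ by a random word in the Johnson generators of the chain
$\psi(c_1),\dots,\psi(c_{2g})$. The element $\psi$ is defined in
Section~\ref{ss:chain}. It repeats along the surface one Torelli element of bounded
genus, which depends only on $G$.

The computational input is the word $\phi$. A triangulation of $M$ can be built from it
in polynomial time, so our lower bounds also hold if that triangulation is the input.
A \emph{bounding algorithm} is one that, on every input, returns an element of
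$\mathbb N\cup\{\infty\}$ that is at least $\#Q(M,G)$. Our hypothesis is the hardness
of learning parity with noise (LPN), a standard cryptographic assumption that we state
in Section~\ref{s:complexity}.

\begin{mthm}\label{th:hard}
Assume LPN. Let $G$ be a finite non-abelian simple group, and let $\ell(g)\to\infty$ be
bounded by a polynomial. In each of the models (H), (T) and (S), every polynomial-time
bounding algorithm returns at least $\sqrt g$ with probability $1-o(1)$ as
$g\to\infty$.
\end{mthm}

Our second theorem is unconditional. It shows that the true value is much smaller.

\begin{mthm}\label{th:poisson}
Let $G$ be a finite non-abelian simple group, and suppose that $\ell(g)/g\to\infty$. In
each of the models (H), (T) and (S), the distribution of $\#Q(M,G)$ converges to the
Poisson distribution with mean $\lambda=|H_2(G)|/|\Out(G)|$.
\end{mthm}

\begin{cor}\label{c:average}
Assume LPN, and let $\ell$ be polynomially bounded with $\ell/g\to\infty$. In each
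model, neither computing $\#Q(M,G)$ nor deciding whether it vanishes can be done in
average polynomial time. A polynomial-time algorithm that always either returns
$\#Q(M,G)$ or gives up must give up with probability $1-o(1)$.
\end{cor}

\begin{proof}
For the last claim, read ``give up'' as $\infty$. By Theorem~\ref{th:hard} the output is
at least $\sqrt g$ with probability $1-o(1)$, while by Theorem~\ref{th:poisson} the true
value is smaller with probability $1-o(1)$.

Suppose that vanishing can be decided in average polynomial time. Stop the algorithm
after a polynomial time within which it finishes with probability at least
$1-e^{-\lambda}/2$. Return $0$ if it has found that $Q(M,G)$ is empty, and $\infty$
otherwise. This bounding algorithm returns $0$ with probability at least
$e^{-\lambda}/2-o(1)$, contrary to Theorem~\ref{th:hard}.
\end{proof}

Kuperberg and Samperton single out 5-sheeted covers as a test case.

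\begin{cor}\label{c:five}
Under the same hypotheses, take model (S) for $G=\Alt(5)$. The probability that $M$ has
no connected 5-sheeted cover tends to $1/e$. A polynomial-time algorithm that never
wrongly declares that there is no such cover makes this declaration with probability
$o(1)$.
\end{cor}

\begin{proof}
The group $\pi_1(M)$ is perfect, and $\Alt(5)$ is the only non-trivial perfect group of
permutations of five letters. So the cover exists exactly when $Q(M,\Alt(5))$ is
non-empty. Here $\lambda=2/2=1$. Now apply the two theorems.
\end{proof}

We should say exactly how this compares with the conjecture. Some complexity assumption
is unavoidable, since Corollary~\ref{c:average} implies $\mathsf P\ne\mathsf{NP}$. Some
upper bound on $\ell$ is also unavoidable, since exhaustive search takes time
$2^{O(g)}\ell$. Finally, the conjecture does not specify the position of the chain
relative to the Heegaard splitting of $S^3$. We prove it for the position given by
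$\psi$, and we do not settle it for $\psi=1$. Models (H) and (T) involve no such choice.

\subsection{Proof sketches}

Worst-case reductions make the gluing map carry out a computation. A random word cannot
be programmed in this way, so we instead arrange for it to do nothing to a hidden
homomorphism. A homomorphism $\pi_1(\Sigma_g)\to G$ is a list $(x_1,\dots,x_{2g+1})$ of
elements of $G$, and a Johnson generator is essentially a subset $S$ of the indices. If
every $x_i^2=1$, the generator fixes the homomorphism as soon as $\prod_{i\in S}x_i=1$.
We construct subsets that look uniformly random but all satisfy this equation. A
bounding algorithm must allow for the hidden solutions, and so it must also return a
large value on truly random words.

The difficulty is that LPN supplies noisy linear equations, whereas a single violated
equation scrambles the homomorphism. Moreover, the product reads each bit of $S$ only
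once and is sensitive to each of its non-trivial factors. We overcome this with
Theorem~\ref{th:gadget}, which gives a product of involutions whose exponents are
linearly independent and which equals $1$ whenever the noise is sparse. It has two
halves, each of which cancels the failures of the other.

For Theorem~\ref{th:poisson}, we observe that two Johnson generators that differ in many
short intervals, and have the same holonomy, differ in their effect by many simultaneous
local moves. This lets us compare the random walk with a Markov chain that resamples the
whole surface in parallel, which has a constant spectral gap.

Section~\ref{s:complexity} reviews the complexity theory that we need, and
Section~\ref{s:group} contains the group theory. Section~\ref{s:mcg} proves the spectral
gap and Theorem~\ref{th:poisson}. Section~\ref{s:reductions} proves
Theorem~\ref{th:hard}, and Section~\ref{s:discussion} lists what remains open.

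\subsection{Related results}

The hardness results known to us for these invariants all concern the worst case.
Besides \cite{KS1,Sa}, they include the analogue for knots \cite{KS2}, the dichotomy of
Samperton and Wei\ss{} for finitely presented groups \cite{SaW}, and Galindo's dichotomy
for quantum invariants of closed 3-manifolds \cite{Ga}. Elsewhere in computational
topology, Strelchuk, Subramanian and Weso\l owski \cite{SSW} derive average-case
hardness for Betti numbers of clique complexes from the planted clique conjecture.

Dunfield and Thurston \cite[Thms.~6.23 and 7.1]{DT} classified the mapping class group
orbits of surjections in large genus, and found the Poisson law when first
$\ell\to\infty$ and then $g\to\infty$. The same iterated limit for the Torelli group is
obtained in \cite[Sec.~7.1]{Sa}, and Sawin and Wood \cite{SW} treat all finite quotients
of random Heegaard splittings. Since hardness disappears when $\ell\to\infty$ first, we
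need the joint limit in Theorem~\ref{th:poisson}. Its proof uses the comparison method
of Diaconis and Saloff-Coste \cite{DS}, and Lemma~\ref{l:bracket} adapts the
Conway--Parker argument as presented in \cite{FV}.

Deducing the hardness of certification from a planted distribution that looks random is
a familiar strategy; compare \cite{DLS,DV}. In particular, Daniely and Vardi \cite{DV}
show that automata with a growing number of states are hard to learn on uniform inputs,
given local pseudorandom generators. Our automaton is a fixed finite group.
Theorem~\ref{th:gadget} is built on Barrington's theorem \cite{Ba}. It can be read as a
reduction from LPN to LPN with structured noise, a problem introduced by Arora and Ge
\cite{AG}; see \cite{GMR} for a reduction with a different kind of noise.

\section{Complexity theory review}\label{s:complexity}

Following Levin, a problem with a distribution on its inputs is solvable in
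\emph{average polynomial time} if some algorithm is correct on every input, and for some
$\epsilon>0$ the expectation of $(\text{running time})^\epsilon$ is at most linear in the
input length \cite[Ch.~18]{AB}. By Markov's inequality, for each $\theta>0$ such an
algorithm finishes in polynomial time with probability at least $1-\theta$.

Let $s=(s_0,s_1,\dots,s_n)\in\F_2^{n+1}$ with $s_0=1$. An \emph{LPN sample} with secret
$s$ and noise rate $\eta$ is a vector $z\in\F_2^{n+1}$ that is uniform subject to
$\langle z,s\rangle=e$, where $e$ is a fresh random bit equal to $1$ with probability
$\eta$.

\begin{lpn}
There is an $\alpha\in(0,1)$ with the following property. Let $s_1,\dots,s_n$ be
uniform. Then every family of polynomial-size circuits has advantage $o(1)$ in
distinguishing polynomially many LPN samples, with secret $s$ and noise rate
$n^{-\alpha}$, from the same number of uniform vectors.
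\end{lpn}

The problem was proposed for cryptography in \cite{BFKL}, and $\alpha=1/2$ is the noise
rate of Alekhnovich's cryptosystem \cite{Al}. Any $\alpha>0$ suffices for us.

We also use Barrington's theorem, in the following form.

\begin{thm}[Barrington {\cite[Thm.~5]{Ba}}]\label{th:barrington}
Let $C$ be a conjugacy class of involutions in a finite non-abelian simple group $G$.
Let $\Theta:\F_2^t\to G$ satisfy $\Theta(0)=1$, and suppose that each condition
$\Theta(\nu)=h$ is computed by a Boolean formula of fan-in two and depth at most $d$.
Then
\[ \Theta(\nu)=\prod_{i=1}^m\theta_i^{\nu_{r_i}} \]
for some $\theta_i\in C$ and indices $r_i$, with $m\le c_G^{d+1}$ for a constant $c_G$.
\end{thm}

Barrington provides, for each $h$, a branching program over $G$ of such a length whose
value is $h$ when $\Theta(\nu)=h$ and $1$ otherwise. To get the form above, concatenate
these programs. Write each instruction as a constant times a product of factors
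$\theta^{\nu_r}$ with $\theta\in C$, which is possible because $C$ generates $G$. Then
move the constants to the right by conjugation. The constant left over is
$\Theta(0)=1$.

\section{Group theory lemmas}\label{s:group}

\subsection{Subproducts}

A \emph{subproduct} of a sequence is the ordered product of a subsequence.

\begin{lemma}\label{l:subproduct}
For any finite sequence in a finite group $\Lambda$, the product of a uniformly random
subsequence equals $1$ with probability at least $2^{-|\Lambda|}$.
\end{lemma}

\begin{proof}
Appending $y$ to the sequence replaces the distribution $\mu(x)$ by
$(\mu(x)+\mu(xy^{-1}))/2$. If the support does not grow, then it is invariant under
multiplication by $y$, and the least positive value of $\mu$ does not decrease.
Otherwise that value at worst halves, and this happens fewer than $|\Lambda|$ times.
The support always contains $1$.
\end{proof}

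\subsection{Words in a wreath product}\label{ss:wreath}

Let $\Gamma$ be a non-trivial finite perfect group. Put $\Lambda^+=\Gamma\times\Gamma$
and $\Lambda=\Lambda^+\rtimes\langle\sigma\rangle$, where the involution $\sigma$
exchanges the factors. For $x\in\Gamma$, let $\hat x=(x,x^{-1})\sigma$. The set $X$ of
these involutions is a conjugacy class of $\Lambda$, on which $\Lambda^+$ acts
transitively. It generates $\Lambda$ because $\Gamma$ is perfect.

For $\delta=(h,h')\in\Lambda^+$, write $\delta^*=(h,h'^{-1})$. Then
\begin{equation}\label{e:star}
a^{-1}\delta^*a=\big((a^{-1}\delta a)^*\big)^{\pm1}\qquad(a\in\Lambda),
\end{equation}
with the sign $+$ for $a\in\Lambda^+$ and $-$ otherwise. Call a family of elements
$y_i=\hat x_i$ \emph{spanning} if the quotients $x_ix_j^{-1}$ generate $\Gamma$.

\begin{lemma}\label{l:keys}
The element $(y_iy_j)^*$ commutes with $y_i$ and $y_j$. If the $y_i$ are spanning, then
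the elements $(y_iy_j)^*$ with $i<j$ generate $\Lambda^+$.
\end{lemma}

\begin{proof}
We have $(y_iy_j)^*=(x_ix_j^{-1},x_j^{-1}x_i)$. After conjugating by $\Lambda^+$ we may
assume that any one chosen $x_i$ is $1$. Then $(y_iy_j)^*=(x_j^{-1},x_j^{-1})$, which
gives the first claim. Taking $i$ to be the first index shows that the subgroup in the
second claim contains the diagonal. It is therefore the preimage of the diagonal of
$(\Gamma/\Gamma_0)^2$ for some normal subgroup $\Gamma_0$. The generators $x_i$ commute
modulo $\Gamma_0$, so $\Gamma_0=\Gamma$.
\end{proof}

Let $U$ be the group with generators $[a]$, for $a\in X$, and relations $[a]^2=1$ and
$[a][b][a]=[aba]$. It maps onto $\Lambda$, and we let $U^+$ be the preimage of
$\Lambda^+$. The \emph{value} of a word $u=(u_1,\dots,u_L)\in X^L$ is
$[u]=[u_1]\cdots[u_L]\in U$.

Suppose that $u_p=u_q=a$ with $p<q$, and let $b\in X$. The \emph{bracket move} at $p,q$
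replaces these two letters by $b$, and each letter $z$ between them by $(ba)z(ba)^{-1}$.
It preserves the value. Bracket moves at the same positions compose in the obvious way,
and in particular they are reversible.

\begin{lemma}\label{l:bracket}
Every element of $U$ is the value of a word of length at most $|X|$. For all
sufficiently large $L$, any two words in $X^L$ with the same value are related by
bracket moves.
\end{lemma}

\begin{proof}
Call two equal adjacent letters a \emph{pair}. A pair can be changed to any other pair.
It can be moved past any letter, by $(b,b,a)\to(a,a,a)\to(a,b,b)$. A word longer than
$|X|$ has equal letters $u_p=u_q=a$. If they are not adjacent, the bracket move with
$b=au_{p+1}a$ creates a pair at $p,p+1$. By induction, every word can be moved to a word
of length at most $|X|$ followed by pairs. This proves the first claim.

A bracket move at the first and third positions takes $(a,b,a)$ to $(aba,aba,aba)$,
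which is the letter $aba$ together with a pair. Thus each use of a defining relation of
$U$, in either direction, can be carried out by bracket moves, provided that there are
enough spare pairs at the end of the word. Two short words with the same value differ by
finitely many uses of the relations, and there are only finitely many short words.
\end{proof}

\begin{lemma}\label{l:U}
Let $\tilde\Gamma$ be the universal central extension of $\Gamma$, with kernel
$H_2(\Gamma)$. Then
\[ U^+\cong(\tilde\Gamma\times\tilde\Gamma)/\{(z,z^{-1}):z\in H_2(\Gamma)\} \]
as extensions of $\Lambda^+$, and $[\sigma]$ acts by exchanging the factors.
\end{lemma}

\begin{proof}
An element of $U$ permutes the generators by conjugation as its image in $\Lambda$
permutes $X$. So the kernel $A$ of $U\to\Lambda$ is central, and the generators are all
conjugate. Since $\Lambda^+$ is perfect, $U/[U^+,U^+]$ is generated by the image of $A$
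and one more element. Hence it is abelian. It is also generated by conjugate
involutions, so it has order $2$.

Thus $U^+$ is a perfect central extension of $\Lambda^+$, and so it is a quotient of
$\tilde\Gamma\times\tilde\Gamma$. By uniqueness of this quotient map, conjugation by
$[\sigma]$ is induced by the exchange of factors. It fixes $A$, so each $(z,z^{-1})$
maps to $1$. Conversely, the elements $(\tilde x,\tilde x^{-1})\sigma$ are well defined
modulo the elements $(z,z^{-1})$, and they satisfy the relations of $U$. This gives a map
from $U^+$ to the displayed group that covers the identity of $\Lambda^+$. It is onto
because its target is a perfect central extension.
\end{proof}

Consequently, the value of a uniform word in $X^L$ becomes uniform on its coset of $U^+$
as $L\to\infty$. Indeed, the walk by two letters at a time is irreducible and aperiodic
on $U^+$.

\subsection{Self-correcting products}\label{ss:gadget}

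Let $G$ be a finite non-abelian simple group. It has even order by the Feit--Thompson
theorem, and we fix a conjugacy class $C$ of involutions. A \emph{$w$-gadget} is a
non-empty sequence $\tau_1,\dots,\tau_K\in C$ together with a \emph{surjective} linear
map $\mu:\F_2^{K'}\to\F_2^K$, such that
\begin{equation}\label{e:gadget}
\prod_{j=1}^K\tau_j^{\mu(e)_j}=1\qquad\text{for every $e$ of Hamming weight }|e|\le w.
\end{equation}
In an abelian group this would be impossible already for $w=1$.

\begin{thm}\label{th:gadget}
For every $w\ge0$ there is a $w$-gadget. It can be chosen so that every element of $C$
occurs at least twice among the $\tau_j$.
\end{thm}

\begin{proof}
The second claim follows from the first by concatenating conjugate gadgets on disjoint
sets of variables. We prove the first by induction. For $w=0$ take $K=K'=1$.

Suppose that we have a $w$-gadget. For each $\theta\in C$, choose a conjugate of it whose
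first letter is $\theta$. Let $R_\theta(b,e)$ be its product with the exponent vector
$\mu(e)+(b,0,\dots,0)$, where $b\in\F_2$. Then $R_\theta(b,e)=\theta^b$ whenever
$|e|\le w$.

\emph{Step 1: A short record of a failure.} Let $q$ be a large integer. Consider any
sequence $\theta_1,\dots,\theta_m\in C$ with $m\le2^q$. Give its indices distinct labels
$v_i\in\F_2^{q+1}$ with first coordinate $1$. For
$E=(e_1,\dots,e_m)\in(\F_2^{K'})^m$, let $\syn(E)$ be the list of vectors
\[ \syn_{\theta,l}(E)=\sum_{i:\,\theta_i=\theta}e_{i,l}\,v_i
\qquad(\theta\in C,\ 1\le l\le K'). \]
This is linear in $E$ and has $O(q)$ bits.

Define a function $\Delta$ from such lists to $G$ as follows. Suppose that there are
$\theta\in C$, a vector $\varepsilon\in\F_2^{K'}$ of weight $w+1$, and a vector $v$ with
first coordinate $1$, such that the entry $(\theta,l)$ is $\varepsilon_lv$ for every $l$
and all other entries vanish. Then let $\Delta=R_\theta(0,\varepsilon)$. Otherwise let
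$\Delta=1$. The function $\Delta$ depends on $q$, but not on the sequence $(\theta_i)$.

If $|E|\le w+1$, the first case occurs exactly when a single $e_i$ has weight $w+1$.
Indeed, $w+1$ non-zero entries must each come from exactly one non-zero bit of $E$, and
equal labels place these bits in the same $e_i$. Therefore
\begin{equation}\label{e:record}
\Delta(\syn(E))=\prod_{i=1}^mR_{\theta_i}(0,e_i)\qquad\text{whenever }|E|\le w+1.
\end{equation}

\emph{Step 2: A corrector.} Fix $\tau\in C$. For a bit $b$ and a tuple $Z$ of $2w+3$
lists, put
\[ \Theta(b,Z)=\tau^b\,\Delta(\maj Z)^{-1}, \]
where the majority is taken bit by bit. We have $\Theta(0)=1$, and the level sets of
$\Theta$ have formulas of depth $O(\log q)$. By Theorem~\ref{th:barrington},
$\Theta(\nu)=\prod_{i=1}^m\theta_i^{\nu_{r_i}}$ with $m\le q^{O(1)}$. Choose $q$ so large
that $m\le2^q$. We can then apply Step~1 to this very sequence $(\theta_i)$. Put
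\[ \Pi(\nu;E)=\prod_{i=1}^mR_{\theta_i}(\nu_{r_i},e_i), \]
and let $\overline{\syn}(E)$ consist of $2w+3$ copies of $\syn(E)$.

\emph{Step 3: Two correctors that watch each other.} The new gadget has the variables
$(b,E_1,E_2,Z_1,Z_2)$, and it is the product
\begin{equation}\label{e:new}
\tau^b\cdot\Pi\big(b,\,Z_1+\overline{\syn}(E_2);\,E_1\big)
\cdot\Pi\big(0,\,Z_2+\overline{\syn}(E_1);\,E_2\big).
\end{equation}
This is a product of elements of $C$ whose exponents are linear in the variables. To
reach a given exponent vector, first choose $b$. Next, using the surjectivity of $\mu$,
choose $E_1$ and $E_2$ so that $\Pi(b,0;E_1)$ and $\Pi(0,0;E_2)$ have the required
exponents. Finally set $Z_1=\overline{\syn}(E_2)$ and $Z_2=\overline{\syn}(E_1)$. So the
exponent map is surjective.

Now suppose that the variables have total weight at most $w+1$. Then $Z_1$ and $Z_2$ do
not affect the majorities. If no single $e_i$ in $E_1$ or $E_2$ has weight $w+1$, then
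both copies of $\Pi$ compute $\Theta$ correctly, and both values of $\Delta$ are $1$. So
\eqref{e:new} is $\tau^b\tau^b=1$.

If some $e_i$ in $E_2$ has weight $w+1$, then all other variables vanish. The last factor
is $\Delta(\syn(E_2))$ by \eqref{e:record}, and the middle factor is its inverse. The
case of $E_1$ is the same with these two factors exchanged. So \eqref{e:new} is a
$(w+1)$-gadget.
\end{proof}

\section{Mapping class group actions}\label{s:mcg}

\subsection{Johnson's generators in coordinates}\label{ss:coordinates}

Let $N=2g+1$ and $[N]=\{1,\dots,N\}$. View $\Sigma_g$ as the double cover of the sphere
branched over real points $p_1<\dots<p_N$ and $p_{N+1}=\infty$. The curve $c_i$ lies over
the segment $[p_i,p_{i+1}]$. Join a point $o$ of the lower half plane to
$p_1,\dots,p_N$ by straight arcs, and put the basepoint just below $o$. The arcs give
loops $\gamma_i$ around the $p_i$, and $\gamma_{N+1}=(\gamma_1\cdots\gamma_N)^{-1}$ is a
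loop around $\infty$.

Let $S\subseteq[N]$ have even size, and let $d_S$ be the boundary of a thin neighborhood
of the arcs indexed by $S$. It represents $\prod_{i\in S}\gamma_i$, and it lifts to two
curves $a_S$ and $b_S$. Put $W_S=T_{a_S}T_{b_S}^{-1}$, where $T$ denotes a Dehn twist.
For $S=\emptyset$ all of these maps are the identity.

The $W_S$ are Johnson's odd subchain maps of the chain $(c_1,\dots,c_{2g})$. His second
chain is the image of $(c_4,\dots,c_{2g})$ under a Dehn twist $B$ about a lift of
$d_{\{1,2,3,4\}}$. So the two lists of generators are
\begin{align*}
\cJ_g&:\quad W_S^{\pm1}\ \ (S\subseteq[N]),\qquad
BW_S^{\pm1}B^{-1}\ \ (S\subseteq\{4,\dots,N\}),\\
\cD_g&:\quad T_{a_S}^{\pm1},\ T_{b_S}^{\pm1}\ \ (S\subseteq[N]),
\end{align*}
where $|S|$ is always even. For $g\ge3$, the first generates the Torelli group \cite{Jo}.
The second contains the Humphries generators of the mapping class group
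\cite[Ch.~4]{FM}. A random letter is a uniformly chosen entry of the list. The $O(g^2)$
trivial entries are an exponentially small fraction, and omitting them would not affect
our results.

We use the notation of Section~\ref{ss:wreath}. Each $\gamma_i$ lifts to a path between
the two lifts of the basepoint. Given a homomorphism $\pi_1(\Sigma_g)\to\Gamma$, let
$x_i$ be the holonomy along this path, normalized by $x_{N+1}=1$, and let $y_i=\hat x_i$.
An even word in the $y_i$ is then the pair of holonomies of the two lifts of the same
word in the $\gamma_i$. In this way, homomorphisms correspond bijectively to
\emph{states}, by which we mean words
\[ y\in X^N\quad\text{with}\quad y_1\cdots y_N=\sigma. \]
The image of the homomorphism is generated by the $x_i$. Since
$x_1x_2^{-1}x_3\cdots x_N=1$, it is also generated by the $x_ix_j^{-1}$. So the set $Y$
of surjections is the set of spanning states. The homomorphisms that extend over $H_I$
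and $H_F$ form the sets
\[ I=\{y:y_{2j-1}=y_{2j}\text{ for }j\le g\},\qquad
F=\{y:y_{2j}=y_{2j+1}\text{ for }j\le g\}. \]

Given $y$ and $S$, put
\[ P_i=\prod_{j\in S,\ j<i}y_j,\qquad\delta_S=\prod_{j\in S}y_j=(h,h'). \]

\begin{lemma}\label{l:formula}
With a suitable convention for the direction of twisting, $T_{a_S}^mT_{b_S}^{m'}$ acts by
\begin{equation}\label{e:action}
y_i\mapsto
\begin{cases}
\kappa^{-1}y_i\kappa&i\in S,\\
\kappa^{-1}(\omega_iy_i\omega_i^{-1})\kappa&i\notin S,
\end{cases}
\qquad\text{where }\kappa=(h^m,h'^{m'}),\quad\omega_i=P_i^{-1}\kappa P_i.
\end{equation}
In particular, $\kappa=\delta_S^*$ for $W_S$. If $\delta_S=1$, then both twists fix $y$.
\end{lemma}

\begin{proof}
For $i\in S$, the lift of $\gamma_i$ crosses $a_S$ once and then $b_S$ once. Twisting
changes $x_i$ to $h^{-m}x_ih'^{m'}$, which is the first case. For $i\notin S$, the
conjugate of $\gamma_i$ by $\prod_{j\in S,\,j<i}\gamma_j$ can be drawn disjoint from
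$d_S$. So $P_iy_iP_i^{-1}$ is unchanged, while $P_i$ becomes $\kappa^{-1}P_i\kappa$.
Solving for the new $y_i$ gives the second case.
\end{proof}

The distribution of a random word is unchanged by reversing it or by inverting all of
its letters, so such conventions do not matter. We write $\phi y$ for the result of
applying the letters of $\phi$ to $y$ in order. Then the homomorphisms from
$\pi_1(H_I\cup_\phi H_F)$ are the $y\in I$ with $\phi y\in F$, and likewise for two
copies of $H_I$.

For each of the $|H_2(\Gamma)|$ lifts $\zeta\in U$ of $\sigma$, let
$Y_\zeta=\{y\in Y:[y]=\zeta\}$. These sets are invariant under all of our generators. To
see this, write
\[ [y]=\prod_{i\notin S}[P_iy_iP_i^{-1}]\cdot\prod_{i\in S}[y_i]. \]
The map \eqref{e:action} fixes the first product and conjugates the second, which is a
lift of $(h,h')$, by a lift of $(h^m,h'^{m'})$. These lifts commute by Lemma~\ref{l:U}.
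Since values equidistribute and almost all words are spanning,
\begin{equation}\label{e:size}
|Y_\zeta|=(1+o(1))\frac{|\Gamma|^{N}}{|U^+|}
=(1+o(1))\frac{|\Gamma|^{2g-1}}{|H_2(\Gamma)|}.
\end{equation}

\subsection{A spectral gap independent of the genus}

For a real function $f$ on $Y_\zeta$, define
\[ \cE(f)=\E_S\sum_{y\in Y_\zeta}|f(W_Sy)-f(y)|^2, \]
where $S$ is a uniform even subset of $[N]$. In this subsection, ``bounded'' and all
implied constants depend only on $\Gamma$.

\begin{thm}\label{th:gap}
Let $\Gamma$ be a non-trivial finite perfect group. For all sufficiently large $g$, every
$\zeta$, and every function $f$ on $Y_\zeta$ with mean $\bar f$,
\[ \sum_{y\in Y_\zeta}|f(y)-\bar f|^2=O(\cE(f)). \]
In particular, the group generated by the $W_S$ is transitive on $Y_\zeta$.
\end{thm}

Fix a spanning word $u_0$ in $X$ that has every element of $\Lambda$ as a subproduct.
For instance, list $X$ a total of $|\Lambda|$ times. Call the first $|u_0|$ positions of
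a state its \emph{head}, and the rest its \emph{tail}. Let $Z\subseteq Y_\zeta$ be the
set of states with head $u_0$. The only constraint on the tail of such a state is its
value. Fix a large constant $L\ge|u_0|+|X|$ such that Lemma~\ref{l:bracket} holds for all
lengths at least $L$. A \emph{window} is an interval of positions of length between $L$
and $4L$.

We first show that the walk reaches $Z$ quickly, and then that $f$ is nearly constant on
$Z$.

\begin{lemma}\label{l:hit}
There are constants $m$ and $c>0$ such that, from any $y\in Y_\zeta$, a product of $m$
independent random maps $W_S$ leads to $Z$ with probability at least $c$.
\end{lemma}

\begin{proof}
Every $y\in Y$ has a set $J$ of at most $d=1+\lceil\log_2|\Gamma|\rceil$ positions whose
letters are spanning. Let $V$ be a window disjoint from $J$. Suppose that $y_p=y_q=a$ for
some $p<q$ in $V$, and let $i<j$ be in $J$.

Consider the event that $S\cap V=\{p,q\}$, that $S\cap J=\{i,j\}$, and that $S$ has
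trivial product on each of the at most $d+2$ remaining intervals. Its probability is
bounded below, by Lemma~\ref{l:subproduct}. On this event $\kappa=(y_iy_j)^*$. At each
position of $J$, and at the start of $V$, the prefix product is $1$, $y_i$ or $y_iy_j$.
These commute with $\kappa$ by Lemma~\ref{l:keys}. So by \eqref{e:action}, the map $W_S$
fixes the letters in $J$, and on $V$ it performs the bracket move at $p,q$ with
$b=\kappa^{-1}a\kappa$. It may also change letters elsewhere.

By Lemma~\ref{l:keys}, every bracket move is a composition of boundedly many of these. By
Lemma~\ref{l:bracket}, boundedly many bracket moves make $V$ begin with $u_0$. Now take
$d+1$ disjoint windows to the right of the first $L$ positions. One of them avoids $J$,
and we make it begin with $u_0$. We then choose a new $J$ inside that window, and make
the first $L$ positions begin with $u_0$. Finally, each step fixes the current state with
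probability bounded below, by Lemmas~\ref{l:subproduct} and~\ref{l:formula}. So we can
pad to a fixed number of steps.
\end{proof}

Write $\|f\|^2=\sum_{y\in Z}|f(y)|^2$.

\begin{lemma}\label{l:parallel}
Partition the tail into windows. Let $Af$ be the conditional expectation of $f$ on $Z$
given the values of all the windows. Then $\|f-Af\|^2=O(\cE(f))$.
\end{lemma}

\begin{proof}
The function $Af$ is an average of functions $f\circ\pi$, where $\pi$ applies in each
window some value-preserving permutation of words. So it suffices to show that
$\|f\circ\pi-f\|^2=O(\cE(f))$ for each such $\pi$.

\emph{Step 1: Layers.} Work on the set of pairs $(y,S)$, where $y\in Z$ and $S$ is any
subset of the tail. Regard $f$ as a function of $(y,S)$, and extend $\|\cdot\|^2$ by
averaging over $S$. In one window, the data are a word $u$ and a set of positions $R$.
Consider two types of transposition of these data:
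\begin{enumerate}
\item[(i)] $(u,R)\leftrightarrow(u,R')$;
\item[(ii)] $(u,\emptyset)\leftrightarrow(u',\{p,q\})$, where $u'$ comes from $u$ by a
bracket move at $p,q$.
\end{enumerate}
By Lemma~\ref{l:bracket}, they connect all data whose words have a given value. So they
generate all value-preserving permutations of the data.

Windows have bounded length. Hence $\pi\times\mathrm{id}$ is a composition of boundedly
many \emph{layers}, where a layer applies at most one transposition in each window, all
of the same type. Layers are bijections, and those of type (i) do not change $f$. By the
triangle inequality, it suffices to treat one layer of type (ii).

For each window $V$ in that layer, let its bracket move change the letter $a$ to $b$.
Choose $\omega_V\in\Lambda^+$ with $b=\omega_Va\omega_V^{-1}$. Let $Q_V$ be the product
of the $y_i$ with $i\in S$ to the left of $V$. Both sides of a transposition (ii)
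contribute $1$ to such products, so the transpositions preserve every $Q_V$. For
$k\in\Lambda^+$, let $\iota_k$ apply the layer only in the windows with
$Q_V^{-1}kQ_V=\omega_V$. Each $\iota_k$ is an involution, and the layer is the
composition of all of them. So it suffices to treat one $\iota_k$.

\emph{Step 2: Two generators suffice.} Let $\iota_k(y,S)=(y',S')$. We claim that there
is a subset $S_0$ of the head such that
\begin{equation}\label{e:meet}
W_{S_0\cup S}\,y=W_{S_0\cup S'}\,y'.
\end{equation}
Let $D=\prod_{i\in S}y_i=\prod_{i\in S'}y'_i$. By \eqref{e:star}, there is an
$x\in\Lambda$ with $xD\in\Lambda^+$ and $x^{-1}(xD)^*x=k$. Choose $S_0$ with product
$x$. Both sides of \eqref{e:meet} then use the same $\kappa=(xD)^*$. They have the same
prefix products outside the altered windows, so they agree there.

At the start of an altered window $V$, the element $\omega_i$ of \eqref{e:action} is
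$Q_V^{-1}kQ_V=\omega_V$, which we abbreviate to $\omega$. Ignore the common final
conjugation by $\kappa$. With the data $(u,\emptyset)$, every letter of $u$ is conjugated
by $\omega$. With the data $(u',\{p,q\})$, there are three cases.
\begin{itemize}
\item A letter outside $[p,q]$ is conjugated by $\omega$.
\item The letters at $p$ and $q$ remain $b=\omega a\omega^{-1}$.
\item A letter $(ba)u_i(ba)^{-1}$ between them is conjugated by $b\omega b$. Since
$(b\omega b)(ba)=b\omega a=\omega$, the result is $\omega u_i\omega^{-1}$.
\end{itemize}
This proves \eqref{e:meet}. Consequently
\[ |f(y)-f(y')|^2\le2\sum_{S_0}|f(W_{S_0\cup S}\,y)-f(y)|^2
+2\sum_{S_0}|f(W_{S_0\cup S'}\,y')-f(y')|^2, \]
where the sums now run over the boundedly many subsets of the head of the right parity.
Sum over $y$ and average over $S$. Since $\iota_k$ is a bijection, both terms give
$O(\cE(f))$.
\end{proof}

Cut the tail into segments of length between $L$ and $2L$, and number the cuts in order.
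Keeping only the even cuts, or only the odd cuts, gives two partitions into windows. Let
$A_0$ and $A_1$ be the corresponding conditional expectations.

\begin{lemma}\label{l:brick}
If $L$ is large enough and $f$ has mean zero on $Z$, then
$\|A_1A_0f\|\le\frac12\|f\|$.
\end{lemma}

\begin{proof}
We use the contraction method of \cite[Thm.~13.1]{LP}. For uniform $y\in Z$, let
$\xi_j\in U$ be the value of the part of $y$ before cut $j$. Given the even $\xi_j$, the
odd ones are independent, and the law of each depends only on its two neighbors. By
equidistribution, for large $L$ this law is within total variation $1/8$ of the uniform
law on a fixed coset of $U^+$. The same holds with the parities exchanged.

So if we change one even $\xi_j$, the odd ones can be coupled so that at most $1/2$ of
them change in expectation. It follows that $A_0A_1$ contracts the Hamming Lipschitz
constant of a function of the even $\xi_j$ by a factor of $4$. Hence the self-adjoint
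operator $A_0A_1A_0$ has eigenvalues at most $1/4$ on functions of mean zero. Finally,
$\|A_1A_0f\|^2=\langle f,A_0A_1A_0f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Subtract a constant so that $f$ has mean zero on $Z$. By Lemma~\ref{l:brick},
\[ \tfrac12\|f\|\le\|f-A_1A_0f\|\le\|f-A_1f\|+\|f-A_0f\|. \]
So $\|f\|^2=O(\cE(f))$ by Lemma~\ref{l:parallel}. Let $p(y,z)$ be the $m$-step transition
probability in Lemma~\ref{l:hit}. It is doubly stochastic, so
\[ c\sum_{y\in Y_\zeta}|f(y)|^2
\le2\sum_{y\in Y_\zeta}\sum_{z\in Z}p(y,z)\big(|f(y)-f(z)|^2+|f(z)|^2\big)
\le2m^2\cE(f)+2\|f\|^2. \]
Subtracting $\bar f$ from $f$ can only decrease the left side.
\end{proof}

\subsection{The Poisson law}

\begin{proof}[Proof of Theorem~\ref{th:poisson}]
Fix $\Gamma$, and consider the walk on $Y_\zeta$ by a random letter of $\cJ_g$ or
$\cD_g$. It is symmetric. Its Dirichlet form is at least a constant times $\cE$, because
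the $W_S^{\pm1}$ make up most of $\cJ_g$, and because $W_S=T_{a_S}T_{b_S}^{-1}$. It fixes
each state with probability bounded below. So by Theorem~\ref{th:gap}, its eigenvalues on
functions of mean zero have absolute value at most $1-c$, with $c>0$ independent of $g$.
Since $\ell/g\to\infty$, we obtain
\begin{equation}\label{e:mixed}
\Pr[\phi y=z]=\frac1{|Y_\zeta|}+O\big((1-c)^\ell\big)=\frac{1+o(1)}{|Y_\zeta|}
\end{equation}
uniformly for $y,z\in Y_\zeta$.

The sets $I\cap Y$ and $F\cap Y$ have $(1+o(1))|\Gamma|^g$ elements. They lie in
$Y_{[\sigma]}$ because pairs cancel in $U$. So do their images under $\psi^{-1}$, since
$\psi$ will be a product of maps $W_S$. By \eqref{e:size} and \eqref{e:mixed}, the
expected number of surjections $\pi_1(M)\to\Gamma$ in models (H) and (S) tends to
$|\Gamma|\,|H_2(\Gamma)|$.

In model (T), a surjection to the perfect group $\Gamma$ is already surjective on the
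fiber. So it is a pair $(y,x)\in Y\times\Gamma$ such that $\phi y$ is the conjugate of
$y$ by $(x,x)$. This conjugation preserves each $Y_\zeta$, by Lemma~\ref{l:U}. By
\eqref{e:mixed}, each of the $|H_2(\Gamma)|$ classes contributes $|\Gamma|+o(1)$ in
expectation, so the limit is the same.

Now take $\Gamma=G^k$. By Hall's lemma \cite[Lem.~3.7]{DT}, a surjection to $G^k$ is the
same as $k$ surjections to $G$ with distinct kernels. Also $H_2(G^k)=H_2(G)^k$. So the
$k$th factorial moment of $\#Q(M,G)$ tends to
\[ \left(\frac{|G|\,|H_2(G)|}{|\Aut(G)|}\right)^k=\lambda^k. \]
Convergence of all these moments implies convergence to the Poisson distribution.
\end{proof}

\section{Reductions}\label{s:reductions}

From now on $\Gamma=G$, and $C$ is the class of involutions from
Section~\ref{ss:gadget}. We describe a state by its entries $x_i$. A \emph{pair} now
means a set of positions $\{2j-1,2j\}$.

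\subsection{Blocks and the chain}\label{ss:chain}

Choose $\theta_1,\dots,\theta_t\in C$ so that every element of $C$ occurs, with $t$ large
enough that Theorem~\ref{th:gap} holds in genus $t$. Starting from the left, divide the
positions $1,\dots,2g$ into \emph{blocks} of length $2t+2$, possibly with some positions
left over. A block is \emph{empty} if all of its entries are $1$. We use three other
kinds of content:
\begin{align*}
u_\tau&=(\tau,\tau,\dots,\tau,\tau,1,1)\qquad(\tau\in C),\\
u'&=(\theta_1,\theta_1,\dots,\theta_t,\theta_t,1,1),\\
u''&=(1,\theta_1,\theta_1,\dots,\theta_t,\theta_t,1).
\end{align*}
The first $2t+1$ entries of $u'$ and of $u''$ are states in $Y_{[\sigma]}$ in genus $t$.
By Theorem~\ref{th:gap}, some product $\psi_0$ of maps $W_S$ with $S\subseteq[2t+1]$
takes the first to the second. Translate this product to each block, and let $\psi$ be
the composition of the translates. This completes the definition of model (S).

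By \eqref{e:action}, the map $W_S$ changes no entry to the left or right of all of $S$,
so $\psi$ acts on each block separately. It takes $u'$ to $u''$. It fixes $u_\tau$ and
the empty block, because there every element in \eqref{e:action} lies in the abelian
group generated by $(\tau,\tau)$ and $\sigma$.

\subsection{Mapping class gadgets}

\begin{lemma}\label{l:letters}
Let $y\in I$ satisfy $x_i^2=1$ for all $i$, and $x_1=\dots=x_4=1$. Consider a letter of
$\cJ_g$ or $\cD_g$ with index set $S$.
\begin{enumerate}
\item If $\prod_{i\in S}x_i=1$, then the letter fixes $y$.
\item Suppose that the letter is in $\cJ_g$. Suppose that exactly one pair with
non-trivial entries meets $S$ in a single position, and call its entry $h$. Then the
letter conjugates by $h$ the entries of the pairs contained in $S$, and changes nothing
else.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $y_i=(x_i,x_i)\sigma$, and $\sigma$ commutes with the diagonal. So $\delta_S$ is
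diagonal with entry $\prod_{i\in S}x_i$. In particular $B$ fixes every such state, and we
may ignore it. Part (1) follows from Lemma~\ref{l:formula}.

In part (2), $\kappa=(h,h)$ for both $W_S$ and $W_S^{-1}$. So \eqref{e:action} conjugates
each $x_i$ within $G$, and trivial entries stay trivial. Entries in $S$ are conjugated by
$h$. At a non-trivial entry outside $S$, the prefix product lies in the group generated
by $\kappa$ and $\sigma$. So $\omega_i=\kappa$, and the entry is unchanged.
\end{proof}

Fix a $w$-gadget $(\tau_1,\dots,\tau_K;\mu)$ as in Theorem~\ref{th:gadget}. A
\emph{register} is a family of blocks, not including the first block, that is indexed
from left to right by the $(j,i)$ with $1\le j\le K$ and $0\le i\le n$, in lexicographic
order. Given a register and a secret $s$, let $y(s)$ be the state in which block $(j,i)$
holds $u_{\tau_j}$ if $s_i=1$, and all other entries are $1$. It lies in $I$. Since
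$s_0=1$ and $C$ generates $G$, it is a surjection.

For a set $S$, let $v_{j,i}\in\F_2$ be the parity of the number of elements of $S$ among
the first $2t$ positions of block $(j,i)$, and let $v_j=(v_{j,0},\dots,v_{j,n})$. In the
state $y(s)$,
\begin{equation}\label{e:read}
\prod_{i\in S}x_i=\prod_{j=1}^K\tau_j^{\langle v_j,s\rangle}.
\end{equation}

In model (S) the state must eventually move, since no surjection extends over both
handlebodies of $S^3$. The next lemma moves it without knowledge of $s$. The \emph{trace}
of a word on a block is the sequence of intersections of the index sets of its letters
with that block.

\begin{lemma}\label{l:land}
There is a constant $T$, and a prescribed trace of length $T$ for each block $(j,i)$,
depending only on $j$ and on whether $i=0$, with the following property. For every $s$,
any word of length $T$ in $\cJ_g$ with these traces turns every non-empty block of $y(s)$
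into $u'$, and leaves all other entries trivial.
\end{lemma}

\begin{proof}
Fix $h_1,\dots,h_m\in C$ such that every element of $G$ is a subproduct, and let $T=2m$.
For each $j$ and each $p\le t$, choose a subsequence whose product conjugates $\tau_j$ to
$\theta_p$, and assign it to the $p$th pair of every block $(j,i)$.

For each $h\in C$, choose a block $(j,0)$ with $\tau_j=h$ and call it the
\emph{supplier} of $h$. Since each $h$ occurs twice among the $\tau_j$, there is also a
block $(j_*,0)$ that is not a supplier. All of these blocks are non-empty for every $s$.

For $k\le m$, letter $k$ uses the first position of the supplier of $h_k$, and no other
position of a supplier. In every other block of the register, it uses exactly the pairs
whose subsequence contains $k$. By Lemma~\ref{l:letters}(2), after $m$ letters the
suppliers are unchanged and all other non-empty blocks hold $u'$.

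Letter $m+k$ uses a single position of block $(j_*,0)$ that has entry $h_k$. In the
suppliers it uses exactly the pairs whose subsequence contains $k$, and it avoids the
rest of the register. These $m$ letters turn the suppliers into $u'$ as well. Positions
with trivial entries play no role at any stage.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Suppose that $\ell\le g^c$ for large $g$. Put $n=\lfloor g^{1/3}\rfloor$ and
$r=\lceil\sqrt g\rceil$. With $\alpha$ as in the LPN assumption, fix $w$ such that
$\alpha(w+1)>3(c+1)$, and use a $w$-gadget. Its sizes $K$ and $K'$ do not depend on $g$.
Let $T$ be as in Lemma~\ref{l:land} in model (S), and let $T=0$ in models (H) and (T).

\emph{Step 1: The reduction.} Given $\ell rK'$ vectors in $\F_2^{n+1}$, we produce a word
$\phi$ in randomized polynomial time.

Choose the last $T$ letters uniformly. Then scan the blocks from left to right, starting
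with the second, and greedily select $r$ disjoint registers whose blocks have the traces
prescribed by Lemma~\ref{l:land}. For a random letter, the intersection of its index set
with $\{5,\dots,2g\}$ is uniform, since position $N$ absorbs the parity condition. So each
block independently has any given trace with probability $2^{-T(2t+2)}$. We need
$rK(n+1)=O(g^{5/6})$ blocks out of $\Theta(g)$, so the selection succeeds with
probability $1-o(1)$. If it fails, choose the other letters uniformly.

Otherwise, for each of the first $\ell-T$ letters and each register, take fresh input
vectors $z_1,\dots,z_{K'}$, and put
\[ v_j=\sum_{l=1}^{K'}\mu_{jl}\,z_l\qquad(1\le j\le K), \]
where $(\mu_{jl})$ is the matrix of $\mu$. Choose the letter uniformly subject to having
the parities $v_{j,i}$ on each register.

\emph{Step 2: Uniform input.} Suppose that the input vectors are uniform. Since $\mu$ is
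surjective, all of the prescribed parities are uniform and independent. This is also
their distribution for uniform letters. Hence $\phi$ is exactly a uniformly random word.

\emph{Step 3: LPN input.} Suppose that the input vectors are LPN samples with secret $s$.
For a given letter and register, let $e\in\F_2^{K'}$ be the noise in its samples. Then
$\langle v_j,s\rangle=\mu(e)_j$. The probability that any of these vectors $e$ has weight
greater than $w$ is at most
\[ \ell r\,(K'n^{-\alpha})^{w+1}=o(1). \]
Assume that none does, and that the selection succeeded. By \eqref{e:gadget},
\eqref{e:read} and Lemma~\ref{l:letters}(1), each of the first $\ell-T$ letters fixes the
state $y(s)$ of each register.

In models (H) and (T), this says that $\phi y(s)=y(s)\in I$. So $y(s)$ extends to a
surjection $\pi_1(M)\to G$. In model (S), we have $\psi^{-1}y(s)=y(s)$. By
Lemma~\ref{l:land}, every block of $\phi y(s)$ is empty or holds $u'$. So every block of
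$\psi\phi\psi^{-1}y(s)$ is empty or holds $u''$, and this state lies in $F$. Again $y(s)$
extends to a surjection $\pi_1(M)\to G$.

Each entry $x_i$ is the image of a fixed loop in $\Sigma_g$, and different registers have
their non-trivial entries in different positions. So the $r$ surjections have distinct
kernels, and $\#Q(M,G)\ge\sqrt g$ with probability $1-o(1)$.

\emph{Step 4: The distinguisher.} Suppose that a polynomial-time bounding algorithm
returns less than $\sqrt g$ on a uniform word with probability at least $\epsilon>0$, for
infinitely many $g$. Run it on $\phi$, and accept if it returns less than $\sqrt g$. For
these $g$, uniform vectors are accepted with probability at least $\epsilon$ by Step~2,
and LPN samples are accepted with probability $o(1)$ by Step~3. For each $n$ that arises,
fix one such $g$ and the best choice of random bits. This gives circuits of polynomial
size with advantage $\epsilon-o(1)$ for infinitely many $n$, contrary to the LPN
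assumption.
\end{proof}

\section{Discussion and further directions}\label{s:discussion}

\subsection{Other chains}

The proof for model (S) only needs $\psi_0$ to appear on a positive fraction of the
blocks. The other blocks may carry any products of their own maps $W_S$. For example, it
applies with high probability when each block independently receives a uniformly random
such product of length at most that of $\psi_0$.

It does not apply when $\psi=1$. Formula \eqref{e:action} is triangular once $\kappa$ is
known, so in that case the conditions $I$ and $F$ determine a solution from the values of
$\kappa$ at the letters that move it. A bounded number of such letters cannot then carry
a secret. We expect that Theorem~\ref{th:hard} still holds.

\subsection{Smaller generating sets}

We used the fact that Johnson's set is exponentially large, so that a word of polynomial
length sees very little of it. With the Humphries generators, a long word that uses only
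the letters fixing a given surjection is easy to recognize. Average-case hardness for
those generators would require a different idea.

\subsection{Algorithms that may err}

As in Levin's definition, our algorithms may be slow or may give up, but may not be
wrong. We have not ruled out a heuristic that usually guesses $\#Q(M,G)$ correctly, or
one that usually finds a $G$-cover when there is one. It would be interesting to know
whether finding a 5-sheeted cover of a random homology sphere is also hard.

\end{document}
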